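# SHEAVES OF NONCOMMUTATIVE FUNCTIONS FOR SOLVABLE LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Contents**

1. The space of connected weight sets and its structure sheaf.
2. Ordered symbols.
3. Local functional calculus.
4. Examples.

A function of commuting operators need only be defined near their joint spectrum. For this reason commutative functional calculus is governed by a sheaf. J. L. Taylor [T1] proposed to look for a similar theory for operators subject to commutation relations, in particular those of a finite-dimensional Lie algebra $\mathfrak g$. Polynomials are then replaced by the enveloping algebra $U(\mathfrak g)$. One would like a sheaf of topological algebras whose global sections form a completion of $U(\mathfrak g)$.

Suppose that $\mathfrak g$ is complex solvable or real triangular. Put $\mathfrak n=[\mathfrak g,\mathfrak g]$ and $X=(\mathfrak g/\mathfrak n)^*$. The relevant completion comes from the work of A. Dosi [D1] and O. Aristov [A1]. It consists of formal series in a basis of $\mathfrak n$ whose coefficients are entire or smooth functions on $X$, and is denoted by $\mathcal F_{\mathfrak g}$ or $C^\infty_{\mathfrak g}$ respectively.

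For nilpotent $\mathfrak g$, these authors localized the completion to a sheaf of Fréchet–Arens–Michael algebras on $X$. Aristov [A2] then constructed sheaves for the two-dimensional non-Abelian Lie algebra, using a special space of representations in place of $X$. To our knowledge, the existence of such sheaves for general $\mathfrak g$ has remained open.

We construct them for every complex solvable and every real triangular Lie algebra. A root vector carries one point of $X$ to another, so that points cannot be treated one at a time. This is the phenomenon of links between prime ideals, familiar from Noetherian ring theory [Ja]. We therefore take as base the space $\Omega$ of finite subsets of $X$ which are connected by roots. Its coverings are a variant of those of M. Weiss [W], in which each finite set must lie in one member.

The sections are functions of finite-dimensional representations which respect intertwining operators, as in free function theory [T2] [KV]. We compute them by means of ordered symbols [Ma]. The description of a noncommutative structure sheaf by ordered symbols multiplied by monomials in commutators is a technique of M. Kapranov ([Ka], §3). In the cases known before, each Poincaré–Birkhoff–Witt monomial carries a coefficient with its own domain of definition. In general this is false, and we use instead a system of quotients of $U(\mathfrak n)$, indexed by finite sets of weights.

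Section 1 introduces $\Omega$ and the sheaf $\mathcal O$. Section 2 describes the sections over an arbitrary open set (Theorem 2.3.3). It also shows that the global sections are $\mathcal F_{\mathfrak g}$ or $C^\infty_{\mathfrak g}$ and that the higher cohomology vanishes (Theorem 2.4.1).

Section 3 concerns the real case. We prove that a Banach representation of $C^\infty_{\mathfrak g}$ extends to the functions over an open set $W\subset X$ exactly when its spectrum lies in $W$ (Theorem 3.2.2). This characterizes $\mathcal O$ by a universal property.

Section 4 recovers the known sheaves and works out new ones. It also shows that Theorem 3.2.2 has no holomorphic counterpart for general solvable $\mathfrak g$.

## §1. The space of connected weight sets and its structure sheaf.

**(1.1) Weights.** The base field $\mathbf k$ is $\mathbf R$ or $\mathbf C$. The word *regular* means smooth in the first case and holomorphic in the second. We write $\mathcal E(W)$ for the Fréchet space of regular $\mathbf k$-valued functions on an open set $W$. If $E$ is the inverse limit of a sequence of finite-dimensional spaces $E(d)$, we put $\mathcal E(W,E)=\varprojlim\mathcal E(W)\otimes E(d)$. An *Arens–Michael algebra* is a complete algebra whose topology is given by submultiplicative seminorms.

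Let $\mathfrak g$ be a finite-dimensional *triangular* Lie algebra over $\mathbf k$, that is, one with a complete flag of ideals. Over $\mathbf C$ this just means that $\mathfrak g$ is solvable. Put
$$U=U(\mathfrak g),\qquad \mathfrak n=[\mathfrak g,\mathfrak g],\qquad X=(\mathfrak g/\mathfrak n)^*.$$

By a *module* we mean a finite-dimensional $\mathfrak g$-module with a complete flag of submodules. Its composition factors are characters, which form a finite set $\operatorname{supp}M\subset X$. The nonzero elements of the support of the adjoint module are the *roots*. We denote their set by $\Delta$.

Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak g$. We use the following standard facts ([Bo], Ch. VII, §§1–2). The algebra $\mathfrak h$ is nilpotent and $\mathfrak g=\mathfrak h+\mathfrak n$, so $X$ embeds in $\mathfrak h^*$. Every module is the sum of its generalized weight spaces for $\mathfrak h$, and
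$$M=\bigoplus_{\lambda\in\operatorname{supp}M}M^\lambda,\qquad \mathfrak g^0=\mathfrak h,\qquad \mathfrak g^\alpha M^\lambda\subset M^{\lambda+\alpha}.\tag{1.1.1}$$

For $\lambda\in X$, let $M_\lambda$ be the space $M$ on which $x\in\mathfrak g$ acts by $x+\lambda(x)$. For $\xi\in X$, let $M[\xi]$ be the space $M\otimes\mathbf k[\epsilon]/(\epsilon^2)$ on which $x$ acts by $x+\epsilon\xi(x)$. Their supports are $\operatorname{supp}M+\lambda$ and $\operatorname{supp}M$.

**(1.2) The space $\Omega$.** We make a finite subset of $X$ into a graph by joining two points when their difference lies in $\pm\Delta$. The words *connected* and *component* will refer to this graph. By (1.1.1), each component of $\operatorname{supp}M$ determines a direct summand of $M$, which we call a *block*.

**(1.2.1) Definition.** *The space $\Omega$ is the set of nonempty connected finite subsets of $X$. Its topology has as a basis the sets*
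$$\langle W\rangle=\{R\in\Omega: R\subset W\},\qquad W\subset X\ \text{open}.$$

Note that $\langle W\rangle\cap\langle W'\rangle=\langle W\cap W'\rangle$. An open set containing $R$ contains all nonempty connected subsets of $R$.

**(1.2.2) Lemma.** *Let $R\in\Omega$ and let $B$ be a sufficiently small open ball about $0$. Then the balls $r+B$, $r\in R$, are disjoint, and*
$$\langle R+B\rangle=\{R'+\mu:\ R'\in\Omega,\ R'\subset R,\ \mu\in B\}.$$

*Proof:* Take $B$ so that $B-B$ contains no nonzero vector $r-r'-\delta$ with $r,r'\in R$ and $\delta\in\pm\Delta\cup\{0\}$. Suppose that $\mu,\mu'\in B$ and $(r+\mu)-(r'+\mu')=\delta$. Then $\mu=\mu'$ and $r-r'=\delta$. Both assertions follow. ∎

Let $V\subset\Omega$ be open. We say that $M$ *lies over* $V$ if every component of its support belongs to $V$. Then its subquotients and the modules $M[\xi]$ also lie over $V$. For any module $M$, the set
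$$V_M=\{\lambda\in X: M_\lambda\text{ lies over }V\}$$
is open in $X$.

**(1.3) The sheaf $\mathcal O$.**

**(1.3.1) Definition.** *An element of $\mathcal O(V)$ is a family $f$ of linear operators $f_M:M\to M$, one for each module lying over $V$, with the following properties.*

*(i) $f_N\varphi=\varphi f_M$ for every homomorphism $\varphi:M\to N$.*

*(ii) For every module $M$, the function $\lambda\mapsto f_{M_\lambda}$ is regular on $V_M$.*

*(iii) $f_{M[\xi]}=f_M+\epsilon\,\dfrac{d}{ds}\Big|_{s=0}f_{M_{s\xi}}$ for every $\xi\in X$.*

Composition makes $\mathcal O(V)$ an algebra, and the action on modules gives a homomorphism $U\to\mathcal O(V)$. Neither $\Omega$ nor $\mathcal O$ depends on $\mathfrak h$. We topologize $\mathcal O(V)$ by the submultiplicative seminorms
$$\|f\|_{M,K,r}=\sum_{|\beta|\le r}\frac1{\beta!}\sup_{\lambda\in K}\|\partial_\lambda^\beta f_{M_\lambda}\|,\tag{1.3.2}$$
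where $K\subset V_M$ is a closed ball and $\|\cdot\|$ is an operator norm.

A real Banach algebra is said to be *of polynomial growth* if, for each of its elements $b$, the norm of $e^{isb}$ in the complexification is bounded by a polynomial in $|s|$, $s\in\mathbf R$.

**(1.3.3) Theorem.** *(a) $\mathcal O$ is a sheaf of Arens–Michael algebras on $\Omega$. For a covering $V=\bigcup V_i$, the topology of $\mathcal O(V)$ is induced from $\prod\mathcal O(V_i)$.*

*(b) If $\mathbf k=\mathbf R$, each seminorm (1.3.2) is induced by a homomorphism to a Banach algebra of polynomial growth.*

*Proof:* (a) The algebra $\mathcal O(V)$ is closed in $\prod_M\mathcal E(V_M,\operatorname{End}M)$, hence complete. By (i), a section is determined by its values on modules with connected support. Each such module over $V$ lies over some $V_i$. Thus a section is determined by its restrictions.

Let $f^i\in\mathcal O(V_i)$ agree on intersections. If $\operatorname{supp}M\in V_i$, put $f_M=f^i_M$. For other modules over $V$, define $f_M$ block by block. Then $f$ agrees with $f^i$ on every module over $V_i$. Properties (ii) and (iii) can be checked on blocks and locally in $\lambda$, so they hold.

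To check (i), we may assume that $M$ lies over $V_i$ and $N$ over $V_j$. The image $L$ of $\varphi$ lies over $V_i\cap V_j$. We apply (i) for $f^i$ to $M\to L$, and (i) for $f^j$ to $L\to N$.

Finally, if $M$ has connected support, then $V_M=\bigcup_i(V_i)_M$. The assertion about topologies follows by compactness of $K$.

(b) By (i), the operators $f_{M_\lambda}$ preserve a complete flag of submodules of $M$. Thus (1.3.2) comes from a homomorphism to the Banach algebra of $C^r$ functions on $K$ with values in real upper triangular $m\times m$ matrices, $m=\dim M$.

Write such a function as $D+N$, with $D$ diagonal and $N$ strictly triangular. The perturbation series of $e^{is(D+N)}$ in $N$ terminates, and $e^{isD}$ is unitary. In the Euclidean operator norm this gives
$$\|e^{is(D+N)}\|\le\sum_{j<m}\frac{|s|^j\|N\|^j}{j!}.$$
Repeated use of the formula $\partial e^{isb}=i\int_0^s e^{i(s-u)b}(\partial b)e^{iub}\,du$ gives polynomial bounds for the derivatives. ∎

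## §2. Ordered symbols.

**(2.1) The coefficient spaces.** Choose $t_1,\dots,t_k\in\mathfrak h$ forming a basis of $\mathfrak g/\mathfrak n$. They give coordinates $\lambda_i=\lambda(t_i)$ on $X$. The $t_i$ need not commute, and we always order them as follows:
$$t^\beta=t_1^{\beta_1}\cdots t_k^{\beta_k},\qquad (t-\lambda)^\beta=(t_1-\lambda_1)^{\beta_1}\cdots(t_k-\lambda_k)^{\beta_k}.$$
Thus $U=\bigoplus_\beta U(\mathfrak n)t^\beta=U(\mathfrak n)U(\mathfrak h)$.

Choose a basis $e_1,\dots,e_l$ of $\mathfrak n$ which is adapted to its lower central series and consists of generalized weight vectors. Let $\alpha_i\in\Delta\cup\{0\}$ be the weight of $e_i$. Denote by $\mathfrak a$ the augmentation ideal of $U(\mathfrak n)$. It acts nilpotently on every module. Since $\mathfrak n$ is nilpotent,
$$E=\varprojlim U(\mathfrak n)/\mathfrak a^d$$
is the space of formal series in the ordered monomials $e^\nu=e_1^{\nu_1}\cdots e_l^{\nu_l}$.

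A *shape* is an element $S\in\Omega$ containing $0$. Shapes form a countable set, directed by inclusion. The *path* of a word $e_{i_q}\cdots e_{i_1}$ is the sequence
$$0,\quad\alpha_{i_1},\quad\alpha_{i_1}+\alpha_{i_2},\quad\dots,\quad\alpha_{i_1}+\dots+\alpha_{i_q}.$$
Let $N_S\subset U(\mathfrak n)$ be the span of the words whose paths leave $S$. Equivalently, $N_S$ is the left ideal generated by the weight spaces $U(\mathfrak n)^\gamma$, $\gamma\notin S$. Put
$$E_S(d)=U(\mathfrak n)/(N_S+\mathfrak a^d),\qquad E_S=\varprojlim_d E_S(d).$$
For $S'\subset S$ there is a surjection $E_S\to E_{S'}$.

Let $T_d$ be the shape consisting of all sums of fewer than $d$ roots, including the empty sum.

**(2.1.1) Lemma.** *Let $S^\circ$ be the component of $0$ in $S\cap T_d$. Then $E_S(d)=E_{S^\circ}(d)$. If $S\supset T_d$, then $E_S(d)=U(\mathfrak n)/\mathfrak a^d$.*

*Proof:* Only words of length less than $d$ matter. The path of such a word is connected and lies in $T_d$. So it stays in $S$ if and only if it stays in $S^\circ$. ∎

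**(2.2) Universal modules.** Let $\mathfrak b$ be the augmentation ideal of $U(\mathfrak h)$. Since $\mathfrak aU=U\mathfrak a$, the space $L_d=\mathfrak a^dU+U\mathfrak b^d$ is a left ideal of $U$.

The space $N_S$ is stable under $\operatorname{ad}\mathfrak h$ and under right multiplication by $\mathfrak h\cap\mathfrak n$. Hence
$$J_S=N_SU(\mathfrak h)=\bigoplus_\beta N_St^\beta$$
is also a left ideal. Put $P(S,d)=U/(L_d+J_S)$, and let $v$ be the class of $1$.

**(2.2.1) Proposition.** *(a) $P(S,d)$ is a module with support in $S$, and $v$ has generalized weight $0$. Further,*
$$\varprojlim_d P(S,d)=\prod_\beta E_S\,t^\beta v$$
*as topological vector spaces.*

*(b) Let $m\in M^\lambda$, and suppose that the block containing $M^\lambda$ has support in $\lambda+S$. For large $d$ there is a homomorphism*
$$P(S,d)_\lambda\to M,\qquad u\,t^\beta v\mapsto u\,(t-\lambda)^\beta m\qquad(u\in U(\mathfrak n)).$$
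*Here $u\,t^\beta v$ denotes the class of $u\,t^\beta$ in the underlying space $P(S,d)$.*

*Proof:* (a) Let $F_d$ be the sum of the spaces $\mathfrak a^it^\beta$ with $i+|\beta|\ge d$. Let $c\ge1$ bound the nilpotency class of $\mathfrak h$. We claim that
$$F_{2d}\subset L_d,\qquad L_{cd}\subset F_d.\tag{2.2.2}$$
The first inclusion is clear, and so is $\mathfrak a^{cd}U\subset F_d$.

Since $[\mathfrak h,\mathfrak h]\subset\mathfrak h\cap\mathfrak n$, there is a basis of $\mathfrak h$, adapted to its lower central series, which consists of a basis of $\mathfrak h\cap\mathfrak n$ followed by the $t_i$. Give each basis element its depth in that series, a number between $1$ and $c$. Reordering a product does not lower its total depth. Thus $\mathfrak b^{cd}$ lies in the span of the ordered monomials with at least $d$ factors. Hence $U\mathfrak b^{cd}=U(\mathfrak n)\mathfrak b^{cd}\subset F_d$. This proves (2.2.2).

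It follows that $P(S,d)$ is finite-dimensional, and that the inverse limit equals $\varprojlim U/(F_d+J_S)=\prod_\beta E_St^\beta$.

The vectors $t^\beta v$ have generalized weight $0$, so $U(\mathfrak n)^\gamma t^\beta v$ has generalized weight $\gamma$. This space vanishes for $\gamma\notin S$. On each quotient $\mathfrak a^iP(S,d)/\mathfrak a^{i+1}P(S,d)$, the algebra $\mathfrak g$ acts by commuting operators with eigenvalues in $\mathbf k$. So $P(S,d)$ has a complete flag of submodules.

(b) In $M_{-\lambda}$ the vector $m$ has generalized weight $0$. It is killed by $J_S$ because of (1.1.1), and by $L_d$ for large $d$. ∎

**(2.3) The normal form.** For an open set $V\subset\Omega$ and a shape $S$, put
$$V_S=\{\lambda\in X:\lambda+S\in V\}.$$
This set is open, and $V_S\subset V_{S'}$ for $S'\subset S$.

**(2.3.1) Definition.** *A symbol over $V$ is a family $a=(a_S)$, indexed by the shapes, with $a_S\in\mathcal E(V_S,E_S)$. It is required that for $S'\subset S$ the map $E_S\to E_{S'}$ take $a_S$ to the restriction of $a_{S'}$.*

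Symbols form a closed subspace of $\prod_S\mathcal E(V_S,E_S)$, hence a Fréchet space.

Let $M$ lie over $V$ and let $m\in M^\lambda$. Choose a shape $S$ such that $\lambda+S$ belongs to $V$ and contains the support of the block of $M^\lambda$. Define
$$[\![a]\!]_M\,m=\sum_\beta\frac1{\beta!}(\partial^\beta a_S)(\lambda)\,(t-\lambda)^\beta m.\tag{2.3.2}$$
The sum is finite. Each term makes sense, because $(t-\lambda)^\beta m\in M^\lambda$ and $M^\lambda$ is killed by $N_S+\mathfrak a^d$ for large $d$. There is a smallest admissible $S$, so the compatibility of the $a_S$ shows that the result does not depend on the choice.

**(2.3.3) Theorem.** *The map $a\mapsto[\![a]\!]$ is a topological isomorphism from the space of symbols over $V$ onto $\mathcal O(V)$. In particular, $\mathcal O$ is a sheaf of Fréchet–Arens–Michael algebras.*

*Proof:* We first check that $[\![a]\!]$ is a section. It suffices to verify (i) for injections and surjections. In either case a shape admissible for the larger module is admissible for the smaller one, and (i) is evident from (2.3.2).

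Replacing $M$ by $M_\mu$ only replaces $(\partial^\beta a_S)(\lambda)$ in (2.3.2) by $(\partial^\beta a_S)(\lambda+\mu)$. This proves (ii), as well as the continuity of $a\mapsto[\![a]\!]$. Replacing $M$ by $M[\xi]$ replaces $(t-\lambda)^\beta$ by
$$(t-\lambda)^\beta+\epsilon\sum_i\xi_i\beta_i\,(t-\lambda)^{\beta-1_i},\tag{2.3.4}$$
where $1_i$ is the $i$th unit multi-index. Shifting the summation index gives (iii).

Conversely, let $f\in\mathcal O(V)$ and $\lambda\in V_S$. The modules $P(S,d)_\lambda$ lie over $V$. By (i), the vectors $f_{P(S,d)_\lambda}v$ are compatible as $d$ varies. By (2.2.1)(a) they define a series
$$\sum_\beta a_{S,\beta}(\lambda)\,t^\beta v,\qquad a_{S,\beta}(\lambda)\in E_S.$$
The coefficients are regular by (ii), compatible in $S$ by (i), and depend continuously on $f$. Applying (i) to the homomorphism of (2.2.1)(b), we get
$$f_Mm=\sum_\beta a_{S,\beta}(\lambda)\,(t-\lambda)^\beta m\tag{2.3.5}$$
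for all $M,m,S$ as in (2.3.2).

Now take $M=P(S,d)_\lambda[\xi]$ and $m=v$. Compute the coefficient of $\epsilon$ on the left of (2.3.5) by (iii), and on the right by (2.3.4). Letting $d\to\infty$, we obtain
$$\sum_\beta(\partial_\xi a_{S,\beta})\,t^\beta v=\sum_{\beta,i}\xi_i\beta_i\,a_{S,\beta}\,t^{\beta-1_i}v.$$
Thus $\partial_ia_{S,\beta}=(\beta_i+1)a_{S,\beta+1_i}$, whence $a_{S,\beta}=\partial^\beta a_{S,0}/\beta!$. So (2.3.5) says that $f=[\![a]\!]$ with $a_S=a_{S,0}$.

If we start from $f=[\![a]\!]$, then (2.3.2) shows that $a_{S,0}=a_S$. The two continuous maps are therefore inverse to each other. ∎

**(2.4) Global sections and cohomology.** For $\phi\in\mathcal E(X)$, we write $[\![\phi]\!]$ for the section with symbol $\phi\cdot1$. The monomial $\lambda^\beta$ gives $t^\beta$, and $[\![u\phi]\!]=u[\![\phi]\!]$ for $u\in U(\mathfrak n)$.

**(2.4.1) Theorem.** *(a) Every global section is uniquely a series $\sum_\nu e^\nu[\![\phi_\nu]\!]$ with arbitrary $\phi_\nu\in\mathcal E(X)$. The topology is that of coefficientwise convergence, and $U$ is a dense subalgebra. Thus $\mathcal O(\Omega)$ is $\mathcal F_{\mathfrak g}$ for $\mathbf k=\mathbf C$ and $C^\infty_{\mathfrak g}$ for $\mathbf k=\mathbf R$.*

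*(b) $H^i(\Omega,\mathcal O)=0$ for $i>0$.*

*Proof:* (a) Here every $V_S$ equals $X$. By (2.1.1), the space of symbols is
$$\varprojlim_d\varprojlim_S\mathcal E(X)\otimes E_S(d)=\mathcal E(X,E).$$
The finite sums with polynomial coefficients are dense in it, and they constitute $U$. So $\mathcal O(\Omega)$ is the completion of $U$ described in the introduction.

It does not matter whether the functions are written to the right or to the left of the $e^\nu$. Indeed, sending $f$ to the family of transposes of the $f_{M^*}$ is a topological anti-automorphism of $\mathcal O(\Omega)$. It is $-1$ on $\mathfrak g$ and reverses all monomials.

(b) For $p\ge0$ define a sheaf $\mathcal C^p$ by
$$\mathcal C^p(V)=\prod_{S_0\subsetneq\dots\subsetneq S_p}\mathcal E(V_{S_p},E_{S_0}).$$
The differential is the alternating sum over the omissions of one shape, with projection or restriction at the two ends. By (2.3.3), its kernel in degree $0$ is $\mathcal O$.

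Take $V=\langle R+B\rangle$ as in (1.2.2). Then $V_S$ is the disjoint union of the balls $r+B$ over those $r\in R$ for which $S\subset R-r$. Thus $\mathcal C^\bullet(V)$ is a direct sum of complexes indexed by $r\in R$. The $r$th summand computes the derived inverse limits of $\mathcal E(r+B,E_S)$ over the shapes contained in $R-r$. This ordered set has a greatest element, so the higher limits vanish. Hence $\mathcal C^\bullet$ is a resolution of $\mathcal O$.

Let $Y_p$ be the disjoint union of copies of $X$, one for each chain $S_0\subsetneq\dots\subsetneq S_p$. Map it to $\Omega$ by $\pi(\lambda)=\lambda+S_p$. Then $\mathcal C^p$ is the direct image of the sheaf of regular $E_{S_0}$-valued functions. The description of $V_S$ just given shows that the stalks of any direct image under $\pi$ are finite sums of stalks. So $\pi_*$ is exact, and the cohomology of $\mathcal C^p$ can be computed on $Y_p$.

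There it vanishes in positive degrees. In the real case the sheaf is fine. In the complex case $E_{S_0}$ is a product of copies of $\mathbf C$, and we apply the Dolbeault lemma on $X$ to each coordinate.

Consequently $H^i(\Omega,\mathcal O)=\varprojlim{}^i_S\,\mathcal E(X,E_S)$. The maps $E_S\to E_{S'}$ have continuous linear sections, so the transition maps are surjective. The index set is countable and directed. Hence the higher limits vanish by the Mittag-Leffler criterion. ∎

## §3. Local functional calculus.

In this section $\mathbf k=\mathbf R$. We write $\mathcal O\langle W\rangle$ for $\mathcal O(\langle W\rangle)$.

**(3.1) Approximation.** Say that two sections *agree to order $d$ over $W'$* if their symbols have the same image in $E_S(d)$ at every $\lambda$ with $\lambda+S\subset W'$. By (2.3.2), they then act equally on each module supported in $W'$ and killed by $\mathfrak a^d$.

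**(3.1.1) Lemma.** *Let $W'$ be open with compact closure in $W$, and let $d\ge1$. There is a continuous linear map $\ell:\mathcal O\langle W\rangle\to C^\infty_{\mathfrak g}$ such that $\ell(f)$ and $f$ agree to order $d$ over $W'$.*

*Proof:* Let $K$ be the closure of $W'$. For $\mu\in K$, let $S(\mu)$ be the component of $0$ in $T_d\cap(K-\mu)$. As $T_d$ is finite and $K$ is closed, $\mu$ has a neighborhood $B_\mu$ such that
$$B_\mu+S(\mu)\subset W,\qquad S(\lambda)\subset S(\mu)\ \text{ for }\lambda\in B_\mu\cap K.$$
Cover $K$ by finitely many of these neighborhoods $B_j$, with shapes $S_j$. Choose $\chi_j\in C_c^\infty(B_j)$ whose sum is $1$ on $K$. Choose also linear sections $s_j:E_{S_j}(d)\to U(\mathfrak n)$. For $f=[\![a]\!]$ put
$$\ell(f)=[\![b]\!],\qquad b=\sum_j\chi_j\,s_j(\bar a_{S_j}),$$
where the bar denotes the image in $E_{S_j}(d)$.

Suppose that $\lambda+S\subset W'$. Then $S^\circ\subset S(\lambda)\subset S_j$ whenever $\chi_j(\lambda)\ne0$. So $b(\lambda)$ and $a_S(\lambda)$ both map to $\bar a_{S^\circ}(\lambda)$ in $E_{S^\circ}(d)$. By (2.1.1), this space is $E_S(d)$. ∎

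**(3.1.2) Corollary.** *For every open $W\subset X$, the image of $U$ is dense in $\mathcal O\langle W\rangle$.*

*Proof:* Finitely many seminorms (1.3.2) involve only modules of bounded dimension with supports in a compact subset of $W$. For suitable $W'$ and $d$, they therefore vanish on $f-\ell(f)$. Now use (2.4.1)(a). ∎

**(3.2) The spectrum.** Let $\mathcal B$ be a real Banach algebra and $\theta:C^\infty_{\mathfrak g}\to\mathcal B$ a continuous homomorphism. The map $\phi\mapsto\theta[\![\phi]\!]$ is continuous on $C^\infty(X)$. So it is a $\mathcal B$-valued distribution with compact support. We call this support the *spectrum* of $\theta$ and denote it by $\sigma(\theta)$.

By continuity, there is a $d$ such that $\theta[\![b]\!]$ depends only on $b$ modulo $\mathfrak a^d$. Fix such a $d$.

**(3.2.1) Lemma.** *If a global section agrees with $0$ to order $d$ over a neighborhood $W'$ of $\sigma(\theta)$, then it is killed by $\theta$.*

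*Proof:* Let $b$ be its symbol. We may assume that $b$ takes values in a finite-dimensional subspace of $U(\mathfrak n)$. We have $\theta[\![u\phi]\!]=\theta(u)\theta[\![\phi]\!]$, which is zero if $\phi$ vanishes near $\sigma(\theta)$. By a partition of unity, it is enough to show that $\theta[\![\chi b]\!]=0$ when $\chi$ is supported in a small ball $B$ about a point $\mu\in\sigma(\theta)$.

Let $S$ be the component of $0$ in $T_d\cap(\sigma(\theta)-\mu)$. Take $B$ so small that $B+S\subset W'$, and that $\overline B+\gamma$ misses $\sigma(\theta)$ whenever $\gamma\in T_d$ and $\mu+\gamma\notin\sigma(\theta)$.

On $B$ the function $b$ takes values in $N_S+\mathfrak a^d$. Modulo $\mathfrak a^d$, therefore, $\chi b$ is a finite sum of terms $w\phi$. Here $\phi\in C_c^\infty(B)$, and $w$ is a word of length less than $d$ whose path leaves $S$.

Let $\gamma$ be the first point of this path outside $S$. Write accordingly $w=w''w'$, with $w'$ of weight $\gamma$. The point $\gamma$ lies in $T_d$ and is adjacent to $S$. By the definition of $S$, we have $\mu+\gamma\notin\sigma(\theta)$. Choose $\psi\in C^\infty(X)$ equal to $1$ near $\overline B+\gamma$ and to $0$ near $\sigma(\theta)$. Then
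$$w'[\![\phi]\!]=[\![\psi]\!]\,w'\,[\![\phi]\!].$$
Indeed, both sides kill $M^\lambda$ unless $\lambda\in B$. If $\lambda\in B$, then $w'[\![\phi]\!]$ maps $M^\lambda$ to $M^{\lambda+\gamma}$, where $[\![\psi]\!]$ is the identity. Since $\theta[\![\psi]\!]=0$, we get $\theta[\![w\phi]\!]=0$. ∎

**(3.2.2) Theorem.** *Let $W\subset X$ be open. Then $\theta$ factors through a continuous homomorphism $\mathcal O\langle W\rangle\to\mathcal B$ if and only if $\sigma(\theta)\subset W$. This homomorphism is unique.*

*Proof:* Uniqueness follows from (3.1.2).

Suppose that $\sigma(\theta)\subset W$. Choose a neighborhood $W'$ of $\sigma(\theta)$ with compact closure in $W$, and let $\ell$ be as in (3.1.1). The map $\theta\ell$ is linear and continuous. By (3.2.1), it agrees with $\theta$ on restrictions of global sections. These are dense, so $\theta\ell$ is multiplicative.

Conversely, a continuous homomorphism on $\mathcal O\langle W\rangle$ is dominated by finitely many seminorms (1.3.2). They involve only weights in some compact set $K\subset W$. If $\phi$ vanishes near $K$, they vanish on $[\![\phi]\!]$. Hence $\sigma(\theta)\subset K$. ∎

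In particular, $\sigma(\theta)$ does not depend on the choice of $\mathfrak h$ and the $t_i$.

**(3.3) The universal property.** Aristov [A1] proved that every Lie homomorphism from $\mathfrak g$ to a real Banach algebra of polynomial growth extends to a continuous homomorphism on $C^\infty_{\mathfrak g}$. So each homomorphism from $U$ to such an algebra has a spectrum in the above sense.

**(3.3.1) Corollary.** *The algebra $\mathcal O\langle W\rangle$ is the completion of $U$ with respect to all homomorphisms to Banach algebras of polynomial growth whose spectrum lies in $W$.*

*Proof:* By (3.2.2), each such homomorphism defines a continuous seminorm on $\mathcal O\langle W\rangle$. By (1.3.3)(b) and (3.2.2), all the seminorms (1.3.2) are obtained in this way. It remains to apply (3.1.2). ∎

Since the sets $\langle W\rangle$ form a basis of $\Omega$, this property determines the sheaf.

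## §4. Examples.

**(4.1) Nilpotent algebras.** If $\mathfrak g$ is nilpotent, then $\Delta$ is empty and $\Omega=X$. The only shape is $\{0\}$, and $E_{\{0\}}=E$. Thus $\mathcal O(W)=\mathcal E(W,E)$. Over a ball, the product is determined by continuity from that of $U$. We recover the sheaves of [D1] and [A1].

This is the only case in which our construction gives a sheaf on $X$ itself.

**(4.1.1) Proposition.** *If $\mathfrak g$ is not nilpotent, the presheaf $W\mapsto\mathcal O\langle W\rangle$ on $X$ is not a sheaf.*

*Proof:* Some weight $\alpha$ of $\mathfrak n/[\mathfrak n,\mathfrak n]$ is nonzero, since otherwise all weights of $\mathfrak g$ would vanish. Take $e\in\mathfrak g^\alpha$ outside $[\mathfrak n,\mathfrak n]$. Its image in $E_{\{0,\alpha\}}(2)$ is nonzero. So $e\ne0$ in $\mathcal O\langle B\cup(B+\alpha)\rangle$ for any open ball $B$.

If $B$ is small, no two of its points differ by $\alpha$. Then $e$ kills all modules supported in $B$ or in $B+\alpha$, and both restrictions of $e$ are zero. ∎

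**(4.2) Abelian $\mathfrak n$.** Let $\mathfrak g$ have basis $t,e$ with $[t,e]=e$. The points of $\Omega$ are the strings $\{\lambda,\lambda+1,\dots,\lambda+q\}$. The shapes are the integer intervals $[-r,q]$, and $E_{[-r,q]}=\mathbf k[e]/(e^{q+1})$. Therefore
$$\mathcal O(V)=\prod_{q\ge0}e^q\,\mathcal E(V_{[0,q]}).$$
This is the case treated in [A2].

Next let $\mathfrak g$ have basis $t,x,y$, with $[t,x]=x$, $[t,y]=-y$ and $[x,y]=0$. The space $\Omega$ is the same, but now $E_{[-r,q]}=\mathbf k[x,y]/(x^{q+1},y^{r+1})$. So
$$\mathcal O(V)=\prod_{i,j\ge0}x^iy^j\,\mathcal E(V_{[-j,i]}).$$

**(4.3) The split oscillator algebra.** Change the last example by putting $[x,y]=z$, with $z$ a new central element. Then $E_{\{0\}}=\mathbf k$. The space $E_{\{0,1\}}$ has basis $1,x,z$, and $xy$ maps to $0$ in it. The space $E_{\{-1,0\}}$ has basis $1,y,z$, and $xy$ maps to $z$.

Consider the terms $xy\,\phi+z\,\psi$ of a symbol. The function $\psi$ is defined on $V_{\{0,1\}}$, while on $V_{\{-1,0\}}$ it is the combination $\phi+\psi$ which is defined. So the ordered monomials do not have separate domains, and the system of spaces $E_S$ is needed.

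**(4.4) Failure of the holomorphic calculus.** For nilpotent $\mathfrak g$, Dosi [D2] constructed a holomorphic calculus near the spectrum for Banach representations in which $\mathfrak n$ acts nilpotently. The analogous statement for $\mathcal O$ is false when $\mathfrak g$ is only solvable.

Let $\mathbf k=\mathbf C$, and let $\mathfrak g$ have basis $t,x,y$ with
$$[t,x]=3x,\qquad[t,y]=3y,\qquad[x,y]=0.$$
Put $W=\mathbf C\setminus\{3\}$. In $\mathcal O\langle W\rangle$ the element $t-3$ is invertible, and
$$y(t-3)^{-1}x=x(t-3)^{-1}y.\tag{4.4.1}$$
Indeed, on $M^\lambda$ with $\lambda\ne0$ both sides equal $xy\,t^{-1}$. On $M^0$ both vanish, because $M^3=0$.

Let $H^2\subset L^2$ be the Hardy space of the unit circle, and let $\zeta$ denote multiplication by the coordinate. Represent $\mathfrak g$ on $H^2\oplus L^2\oplus(L^2/H^2)$ as follows. The element $t$ acts by $\zeta\oplus(\zeta+3)\oplus(\zeta+6)$. The element $x$ is the inclusion of the first summand in the second, and $y$ is the projection of the second onto the third. Both are zero on the other summands.

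The relations hold, and all products of two elements of $\mathfrak n$ vanish. The spectrum of $t$ consists of the closed unit discs about $0$ and $6$ and the unit circle about $3$. So it lies in $W$.

The right side of (4.4.1) is zero in this representation. The left side sends $1\in H^2$ to the nonzero class of $\zeta^{-1}$. Hence the representation does not extend to $\mathcal O\langle W\rangle$.
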